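\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\bz}{\bm{\zeta}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Quantizing the GKZ curve via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuji, Iwaki, Manabe and Satake showed that the wave function produced by the topological recursion on the curve $\prod_i(y-w_i)=x\prod_a(y-\lambda_a)$ solves the GKZ equation of an equivariant projective space, or of a Fano complete intersection of hyperplanes in it. In this article we give a short proof which starts from the definition of the recursion and holds for all values of the equivariant parameters. It consists of a partial fraction expansion, Liouville's theorem and a telescoping sum. Neither the quantization theorem of Bouchard and Eynard nor the $x$-$y$ duality is used, and the loop equation that we need is proved along the way.
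\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

In the mirror symmetry of projective spaces and their Fano complete intersections, one hypergeometric differential equation governs both sides. This \emph{Gel'fand-Kapranov-Zelevinsky (GKZ) equation} annihilates the equivariant $J$-function of the A-model and the oscillatory integrals of the B-model \cite{Giv}. It contains a parameter $\hbar$, and its classical limit is a rational plane curve, the \emph{GKZ curve}.

The \emph{topological recursion} \cite{EO,BHLMR,BE13} goes in the opposite direction. It attaches to a curve a family of differentials $\omega^{(g)}_m$, whose integrals are assembled into a WKB-type series called the \emph{wave function}. Fuji, Iwaki, Manabe and Satake \cite{FIMS} proved that, for the GKZ curve and a suitable integration divisor, this series solves the GKZ equation. Our purpose is to give an elementary proof of their theorem.

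\subsection{Main result: a direct proof of the reconstruction theorem}

Let $0\le n<N$, $\bm w\in\mathbb C^N$ and $\bm\lambda\in\mathbb C^n$, and put
\[
P(y)=\prod_{i=0}^{N-1}(y-w_i),\qquad Q(y)=\prod_{a=1}^{n}(y-\lambda_a),\qquad A(x,y)=P(y)-xQ(y).
\]
The GKZ curve of the intersection of $n$ hyperplanes in $\CP^{N-1}$ is $A(x,y)=0$; the case $n=0$ is $\CP^{N-1}$ itself. We parametrize it by $z\in\CP^1$ and equip it with a $1$-form $\omega$:
\begin{equation}\label{eq:curve}
x(z)=\frac{P(z)}{Q(z)},\qquad y(z)=z,\qquad \omega=y\,\frac{dx}{x}.
\end{equation}
With $\widehat x=x$ and $\widehat y=\hbar x\,d/dx$, the GKZ operator is
\begin{equation}\label{eq:GKZ}
\widehat A=P(\widehat y)-\widehat x\,Q(\widehat y+\hbar)=P(\widehat y)-Q(\widehat y)\,\widehat x .
\end{equation}
The wave function for the divisor $D=[p]-[\infty]$, viewed as a function of $x=x(p)$, is
\begin{equation}\label{eq:psi}
\psi=\frac{1}{\sqrt{x'(p)}}\exp\Bigg[\frac1\hbar\int^p\omega
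+\sum_{\substack{g\ge0,\ m\ge1\\ 2g-2+m>0}}\frac{\hbar^{2g-2+m}}{m!}\int_D\cdots\int_D\omega^{(g)}_m\Bigg].
\end{equation}
The prefactor is the regularized contribution of $\omega_2^{(0)}$; see Remark \ref{rem:reg}.

\begin{thm}[{\cite[Theorem 1.1]{FIMS}}]\label{thm:main}
For all $0\le n<N$ and all $\bm w$, $\bm\lambda$, the wave function satisfies the GKZ equation $\widehat A\psi=0$.
\end{thm}

The parameters may coincide, and $x$ may have ramification points of any order.

The idea of the proof is to quantize the factor theorem. A point $(x,y)$ lies on the curve exactly when $u-y$ divides the polynomial $A(x,u)$. We will construct a polynomial $\Psi(u)$ in an auxiliary variable $u$ such that
\begin{equation}\label{eq:factor}
A(x,u)\,\psi=(u-\widehat y)\,\Psi(u).
\end{equation}
Replacing each $u^k$ by $\widehat y^{\,k}$, placed on the left, turns the right hand side into $0$ and the left hand side into $\widehat A\psi$.

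\subsection{Relation to earlier proofs}

We know of two routes to Theorem \ref{thm:main}. The proof in \cite{FIMS} specializes the quantization theorem of Bouchard and Eynard \cite[Lemma 5.14]{BE17}; for $N=2$ a second proof there follows Mulase and Su{\l}kowski \cite{MS}. One checks that a Newton polygon is admissible, evaluates $N-1$ limits and reorders the resulting operator. Most of the work lies in the cited theorem, which is developed over Sections 2--5 of \cite{BE17}. Related hypergeometric equations are derived from the same theorem in \cite{BCU}.

The second route is the $x$-$y$ duality. Weller \cite{Wel} and Hock and Shadrin \cite{HS} obtain a quantum curve by transforming the dual one, which is explicit when $y=z$. The last step of this method is very short. It rests, however, on the $x$-$y$ swap formula, its logarithmic extension and its form as an integral transform \cite{A1,A2,A3}. The recent duality theorem for the Bouchard-Eynard recursion on $(r,s)$ curves \cite{CH} takes the quantum curve of \cite{BE17} as an input.

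Our argument descends from the first route, and its plan is due to \cite{BE17}: symmetric expressions in the sheets are determined by their poles, and specializing them gives a first order system (see also \cite{EGMO}). The coefficients of $\Psi(u)$ are essentially the unknowns of that system. The product over the sheets used below is the usual generating series of the $\mathcal W(\mathfrak{gl}_N)$ currents, and its link with the recursion through loop equations is known \cite{BE17,BBCCN,BBCKS}.

Two changes make the proof short. First, we divide this product by its classical value and expand it in partial fractions. The terms are then the integrands of the recursion, and the pole analysis at all finite $z$ reduces to one fact: the trace of a holomorphic $1$-form is holomorphic. Second, we integrate over $D$ and sum over the genus \emph{before} applying Liouville's theorem. Only one simple pole remains, so there is no Newton polygon to inspect and there are no constants to compute.

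\subsection{Plan of the paper}

Section \ref{sec:TR} recalls the recursion and treats the point $z=\infty$. In Section \ref{sec:loop} we prove the loop equation, and in Section \ref{sec:GKZ} we deduce \eqref{eq:factor} and Theorem \ref{thm:main}. Two appendices complete the match with the formulation in \cite{FIMS}. Appendix \ref{app:global} shows that the global form of the recursion gives the same correlators. Appendix \ref{app:JI} recalls why $\widehat A$ annihilates the $J$-function and the oscillatory integral.

\section{GKZ curves and topological recursion}\label{sec:TR}

In this section we fix the definitions and check that the integrals in \eqref{eq:psi} make sense.

From now on we assume that $P$ and $Q$ are coprime. Nothing is lost: cancelling a common factor $C$ changes neither \eqref{eq:curve} nor $\psi$, and it removes a left factor $C(\widehat y)$ from \eqref{eq:GKZ}.

\subsection{The recursion}

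Let $R\subset\CP^1$ be the set of ramification points of $x$, multiple poles included, and put
\[
\theta(z)=\frac{dx(z)}{x(z)},\qquad B(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2}.
\]
Write $Z(s)=x^{-1}(s)$. For $q\in\CP^1$ and $s\neq x(q)$ close to $x(q)$, let $Z_q(s)$ consist of the points of $Z(s)$ near $q$. For $z,b\in Z(s)$ we have $\theta(z)=\theta(b)=ds/s$, and hence $\omega(z)-\omega(b)=(z-b)\theta(z)$.

\begin{defi}[\cite{EO,BHLMR,BE13}]\label{def:TR}
Set $\omega^{(0)}_1=0$ and $\omega^{(0)}_2=B$, and fix $o\in\mathbb C\setminus R$. For $\bz=(\zeta_1,\dots,\zeta_m)$ and $2g-1+m>0$, define
\begin{align}
\omega^{(g)}_{m+1}(z_0,\bz)&=\sum_{q\in R}\Res_{z=q}\Big(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-o}\Big)\,\alpha^{(g)}_q(z,\bz),\label{eq:TR}\\
\alpha^{(g)}_q(z,\bz)&=\sum_{\emptyset\ne\beta\subseteq Z_q(x(z))\setminus\{z\}}
\frac{(-1)^{|\beta|+1}\,\mathcal R^{(g)}(\{z\}\cup\beta;\bz)}{\theta(z)^{|\beta|}\prod_{b\in\beta}(z-b)}.\label{eq:alpha}
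\end{align}
Here $\mathcal R^{(g)}(S;\bz)=\sum\prod_{i=1}^{\ell}\omega^{(g_i)}_{|L_i|}(L_i)$. The sum runs over the partitions $\{L_1,\dots,L_\ell\}$ of $S\cup\bz$ in which every block meets $S$, and over $g_i\ge0$ with $\sum_i g_i=g+\ell-|S|$.
\end{defi}

The only fact we take from the literature is that this definition is well posed, as the statement of Theorem \ref{thm:main} presupposes. Precisely: \emph{for $2g-2+m>0$, $\omega^{(g)}_m$ is a symmetric rational differential, independent of $o$, whose poles lie on the hyperplanes $z_i=q$ $(q\in R)$ and have no residues.} See \cite{EO} for simple ramification, and \cite{BBCCN}, \cite[Section 2]{BBCKS} in general.\footnote{In the terminology of these works, a ramification point $q$ of index $r$ has type $(r,r+1)$ if $x(q)\ne0,\infty$, type $(r,1)$ if $q$ is a zero of $PQ$, and type $(r,-1)$ if $q=\infty$. All three types are admissible.}

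For finite $q$, the residue of $\alpha^{(g)}_q(z,\bz)\,dz_0/(z_0-z)$ at $z=q$ is the principal part of $\alpha_q^{(g)}$ at $q$. Therefore \eqref{eq:TR} gives, identically in $\bz$,
\begin{equation}\label{eq:nopole}
\omega^{(g)}_{m+1}(z,\bz)-\alpha^{(g)}_q(z,\bz)\ \text{ has no pole at } z=q .
\end{equation}
This holds for every $q\in\mathbb C$ and all $g,m\ge0$, because \eqref{eq:alpha} is zero if $q\notin R$ or $2g-1+m\le0$.

\subsection{Behavior at infinity}

\begin{lemm}\label{lem:infty}
For $2g-2+m>0$, the differential $\omega^{(g)}_m$ has no pole at $z_i=\infty$.
\end{lemm}

\begin{proof}
As $s\to\infty$, the points of $Z_\infty(s)$ are asymptotic to the $N-n$ different values of $s^{1/(N-n)}$. For distinct $z,b\in Z_\infty(s)$ and fixed $\zeta$ we thus have
\begin{equation}\label{eq:bounds}
\frac1{z-b}=O(z^{-1}),\qquad \frac{dz}{\theta(z)}=O(z),\qquad
\frac{B(z,b)}{\theta(z)\theta(b)}=O(1),\qquad \frac{B(z,\zeta)}{\theta(z)}=O(1).
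\end{equation}
We use induction on $2g-2+m$. The correlators other than $B$ that occur in $\alpha^{(g)}_\infty$ are then holomorphic at $\infty$, so they too stay bounded after division by $\theta$ in each variable from $Z_\infty(s)$. Every term of \eqref{eq:alpha} has at least one factor $1/(z-b)$. Hence $\alpha^{(g)}_\infty=O(z^{-1})\,\theta(z)=O(z^{-2})\,dz$ is holomorphic at $\infty$ and contributes nothing to \eqref{eq:TR}. The remaining residues are holomorphic at $z_0=\infty$, and symmetry takes care of the other variables.
\end{proof}

\begin{remark}\label{rem:reg}
By the lemma, the integrals over $D$ in \eqref{eq:psi} converge. In \cite{FIMS} the two leading terms of $\log\psi$ are $\hbar^{-1}\int_D\omega$ and $\frac12\int_D\int_D\widehat\omega^{(0)}_2$, with divergent constants removed, where
\[
\widehat\omega^{(0)}_2=B-\frac{dx(z_1)dx(z_2)}{(x(z_1)-x(z_2))^2}=d_1d_2L,\qquad L(z_1,z_2)=\log\frac{z_1-z_2}{x(z_1)-x(z_2)} .
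\]
We have $\frac12\int_b^p\int_b^p\widehat\omega^{(0)}_2=\frac12L(p,p)-L(p,b)+\frac12L(b,b)$. Here $L(p,p)=-\log x'(p)$, and $d_pL(p,b)\to0$ as $b\to\infty$. This gives the prefactor in \eqref{eq:psi}.
\end{remark}

\section{Loop equations from partial fractions}\label{sec:loop}

In this section we locate the poles of a product over the sheets of $x$. Fix $p$ such that $x_p=x(p)$ is not $0$, $\infty$ or a critical value. Statements about power series in $\hbar$ are meant coefficient by coefficient.

\subsection{Generating series}

For $m\ge1$ put
\begin{equation}\label{eq:W}
W(z_1,\dots,z_m)=\sum_{g,k\ge0}\frac{\hbar^{2g-2+2m+k}}{k!}
\underbrace{\int_D\cdots\int_D}_{k}\frac{\omega^{(g)}_{m+k}(z_1,\dots,z_m,\cdot,\dots,\cdot)}{\theta(z_1)\cdots\theta(z_m)} ,
\end{equation}
recalling that $\omega^{(0)}_1=0$. The coefficients of this series are symmetric rational functions. The kernel $B$ enters in only two terms:
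\begin{equation}\label{eq:unstable}
\frac{\hbar\,dz}{(z-p)\,\theta(z)}\ \text{ in } W(z),\qquad
\frac{\hbar^2B(z_1,z_2)}{\theta(z_1)\theta(z_2)}\ \text{ in } W(z_1,z_2).
\end{equation}
By Lemma \ref{lem:infty}, all other terms are holomorphic as long as no $z_i$ lies in $R\cap\mathbb C$.

We treat the $W$'s as cumulants of commuting symbols $\xi(z)$. That is, for a finite set $S\subset\mathbb C\setminus(R\cup\{p\})$ we define
\begin{equation}\label{eq:bracket}
\Big\langle\prod_{z\in S}\xi(z)\Big\rangle=\sum_{\text{partitions }\pi\text{ of }S}\ \prod_{L\in\pi}W(L),\qquad\langle1\rangle=1,
\end{equation}
and we extend the bracket linearly. The object to be studied is
\begin{equation}\label{eq:F}
F(s)=\Big\langle\prod_{z\in Z(s)}\big(u-z-\xi(z)\big)\Big\rangle .
\end{equation}
Since $n<N$, the polynomial $A(s,u)$ is monic in $u$, so $\prod_{z\in Z(s)}(u-z)=A(s,u)$. The quotient $F/A$ is therefore built from the local factors
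\[
E_q(s)=\prod_{z\in Z_q(s)}\Big(1-\frac{\xi(z)}{u-z}\Big).
\]

\subsection{The local loop equation}

\begin{lemm}\label{lem:local}
Let $q\in\CP^1\setminus\{p\}$ and $u\in\mathbb C\setminus\{q\}$. Let $\Xi=\xi(\zeta_1)\cdots\xi(\zeta_m)$, where $m\ge0$ and the $\zeta_i$ are distinct points of $\mathbb C\setminus(R\cup\{p,q\})$. Then the $1$-form
\[
\big\langle(1-E_q(s))\,\Xi\big\rangle\,\frac{ds}{s}
\]
is holomorphic at $s=x(q)$.
\end{lemm}

\begin{proof}
The bracket is symmetric in the points of $Z_q(s)$, so it is single-valued in $s$. If $q=\infty$, every $W$ in it stays bounded by \eqref{eq:bounds} and \eqref{eq:unstable}, and every term has a factor $1/(u-z)\to0$. The bracket then vanishes at $s=\infty$, as required.

Let $q$ be finite. The partial fraction expansion in $u$ reads
\[
1-E_q(s)=\sum_{z\in Z_q(s)}\frac{\rho_q(z)}{u-z},\qquad
\rho_q(z)=\xi(z)\prod_{b\in Z_q(x(z))\setminus\{z\}}\Big(1-\frac{\xi(b)}{z-b}\Big).
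\]
Our $1$-form is thus the trace, i.e.\ the sum over $z\in Z_q(s)$, of $\langle\rho_q(z)\Xi\rangle\,\theta(z)/(u-z)$. The trace of a holomorphic $1$-form is holomorphic, since the trace of its primitive is bounded and single-valued. So it suffices to prove that
\begin{equation}\label{eq:rho}
\langle\rho_q(z)\,\Xi\rangle\,\theta(z)\ \text{ is holomorphic at } z=q .
\end{equation}

This is a restatement of \eqref{eq:nopole}. Let $\langle\ \rangle'$ be the part of \eqref{eq:bracket} in which every block contains a point of the fiber of $z$, and let $\Xi_I=\prod_{i\in I}\xi(\zeta_i)$. Then
\begin{equation}\label{eq:split}
\langle\rho_q(z)\,\Xi\rangle=\sum_{I\sqcup J=\{1,\dots,m\}}\langle\rho_q(z)\,\Xi_I\rangle'\,\langle\Xi_J\rangle ,
\end{equation}
and $\langle\Xi_J\rangle$ does not depend on $z$. For the primed bracket we have
\begin{equation}\label{eq:dictionary}
\langle\rho_q(z)\,\Xi\rangle'\,\theta(z)=\sum_{g,k\ge0}\frac{\hbar^{2g+2m+k}}{k!}
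\underbrace{\int_D\cdots\int_D}_{k}
\frac{\big(\omega^{(g)}_{1+m+k}-\alpha^{(g)}_q\big)(z,\bz,\cdot,\dots,\cdot)}{\theta(\zeta_1)\cdots\theta(\zeta_m)} .
\end{equation}
To see this, expand the product in $\rho_q$ as a sum over subsets $\beta$ and insert \eqref{eq:W}. The empty subset gives $\omega^{(g)}_{1+m+k}$, and the others give the terms of $-\alpha^{(g)}_q$. The factorials agree because $k$ integration variables can be distributed among $\ell$ blocks, $k_i$ to the $i$-th, in $k!/\prod_ik_i!$ ways. The powers of $\hbar$ agree because, for $S=\{z\}\cup\beta$ and $\sum_ig_i=g+\ell-|S|$,
\[
\sum_{i=1}^{\ell}(2g_i-2)+2(|S|+m)+k=2g+2m+k .
\]
By \eqref{eq:nopole} the integrand in \eqref{eq:dictionary} has no pole at $z=q$. The path from $\infty$ to $p$ can be chosen to avoid $q$ and $R\cap\mathbb C$, so the integral has no pole there either. This proves \eqref{eq:rho}.
\end{proof}

\subsection{The global loop equation}

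\begin{prop}\label{prop:global}
The function $F(s)-A(s,u)$ is holomorphic for $s\in\CP^1\setminus\{x_p\}$ and vanishes at $s=0$.
\end{prop}

\begin{proof}
Let $s_0\ne x_p$, and let $q_1,\dots,q_l$ be the distinct points of $Z(s_0)$. As $F-A$ is a polynomial in $u$ of degree less than $N$, it is enough to consider $u\notin Z(s_0)$. Give each local factor its own variable:
\[
\Phi(s_1,\dots,s_l)=\big\langle E_{q_1}(s_1)\cdots E_{q_l}(s_l)\big\rangle .
\]
This function is holomorphic on a product of small punctured discs around $s_0$. Fix all variables but $s_j$. The product of the factors other than $E_{q_j}$ is a linear combination of monomials $\Xi$, so Lemma \ref{lem:local} shows that $\Phi$ is holomorphic at $s_j=s_0$. Hence the Laurent series of $\Phi$ has no negative power of any local coordinate, and $\Phi$ is holomorphic at $(s_0,\dots,s_0)$.

If $s_0=0$ or $\infty$, then $ds/s$ has a pole at $s_0$, and the lemma says more: setting $s_j=s_0$ replaces $E_{q_j}$ by $1$. Doing so for $j=1,\dots,l$ in turn gives $\Phi(s_0,\dots,s_0)=1$. The proposition now follows from
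\[
F(s)-A(s,u)=A(s,u)\big(\Phi(s,\dots,s)-1\big),
\]
since the only pole of $A(s,u)=P(u)-sQ(u)$ is at most a simple one at $s=\infty$.
\end{proof}

\section{The GKZ equation from the loop equation}\label{sec:GKZ}

In this section we expand $F$ at its remaining pole $s=x_p$. We write $\widehat y_p$ and $\widehat y_z$ for $\hbar x\,d/dx$ acting on the variables $p$ and $z$.

Two differentiation rules are needed. By \eqref{eq:unstable}, the function
\[
\widehat W(z)=W(z)-\frac{\hbar\,x(z)}{x(z)-x_p}
\]
is holomorphic at $z=p$. Differentiating the symmetric integrals in \eqref{eq:W} and \eqref{eq:psi} with respect to their end point gives, for $z_i\neq p$,
\begin{equation}\label{eq:rules}
\widehat y_p\,W(z_1,\dots,z_m)=W(z_1,\dots,z_m,p),\qquad
\widehat y_p\log\psi=p+\widehat W(p).
\end{equation}
In the second rule, the prefactor of $\psi$ is accounted for by
\[
\lim_{z\to p}\Big(\frac1{z-p}-\frac{x'(z)}{x(z)-x_p}\Big)=-\frac{x''(p)}{2x'(p)}=\frac{d}{dp}\log\frac1{\sqrt{x'(p)}} .
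\]

For $z$ near $p$, omit the factor of $z$ from \eqref{eq:F} and put
\[
G(z,p)=\Big\langle\prod_{b\in Z(x(z))\setminus\{z\}}\big(u-b-\xi(b)\big)\Big\rangle .
\]
This is a polynomial in $u$. It is holomorphic near the diagonal $z=p$, because the points $b$ stay away from $p$.

\begin{prop}\label{prop:factor}
The polynomial $\Psi(u)=G(p,p)\,\psi$ satisfies $A(x_p,u)\,\psi=(u-\widehat y_p)\Psi(u)$.
\end{prop}

\begin{proof}
Let $s=x(z)$. Sorting the partitions in \eqref{eq:F} by the block that contains $z$, we get
\begin{equation}\label{eq:sort}
F(s)=\Big(u-z-\widehat W(z)-\frac{\hbar s}{s-x_p}\Big)G(z,p)-H(z,p).
\end{equation}
Here $H$ is obtained from $G$ by adding $z$ as an extra argument to one factor $W$, in all possible ways. Thus $H$ is holomorphic at $z=p$, and the first rule in \eqref{eq:rules} gives $H(p,p)=\widehat y_pG(z,p)|_{z=p}$.

By \eqref{eq:sort} and Proposition \ref{prop:global}, the function
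\[
F(s)-A(s,u)+\frac{\hbar s}{s-x_p}\,G(p,p)
\]
is holomorphic on all of $\CP^1$ and vanishes at $s=0$. By Liouville's theorem it is zero. Substituting \eqref{eq:sort}, we find
\[
A(s,u)=\big(u-z-\widehat W(z)\big)G(z,p)-H(z,p)-\hbar s\,\frac{G(z,p)-G(p,p)}{s-x_p}.
\]
Now let $z\to p$. By the second rule in \eqref{eq:rules},
\[
A(x_p,u)=(u-\widehat y_p\log\psi)\,G(p,p)-(\widehat y_p+\widehat y_z)G(z,p)\big|_{z=p}.
\]
The last term is the derivative of $G(p,p)$ along the diagonal. Multiplying by $\psi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A(x,u)=\sum_kA_k(x)u^k$ and $\Psi(u)=\sum_k\Psi_ku^k$, with $\Psi_{-1}=\Psi_N=0$. Proposition \ref{prop:factor} says that $A_k\psi=\Psi_{k-1}-\widehat y\,\Psi_k$. By the second form of \eqref{eq:GKZ},
\[
\widehat A\psi=\sum_{k=0}^N\widehat y^{\,k}(A_k\psi)
=\sum_{k=0}^N\big(\widehat y^{\,k}\Psi_{k-1}-\widehat y^{\,k+1}\Psi_k\big)=0 .
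\]
We excluded finitely many $p$. This is harmless, because the coefficients of $\psi^{-1}\widehat A\psi$ are rational in $p$.
\end{proof}

\appendix

\section{Local and global topological recursion}\label{app:global}

The global recursion, which is the form used in \cite{FIMS}, replaces $Z_q$ in \eqref{eq:alpha} by the whole fiber $Z$. Let $\alpha^{(g)}$ and $\rho$ denote the results of this replacement in $\alpha^{(g)}_q$ and $\rho_q$. The equivalence of the two forms is due to Bouchard and Eynard \cite{BE13}; see \cite{BBCKS} for general conditions. For our curves it follows from Section \ref{sec:loop}, with no restriction on the parameters.

\begin{prop}
The global recursion produces the correlators of Definition \ref{def:TR}.
\end{prop}

\begin{proof}
Keep only the terms $k=0$ in \eqref{eq:W}, so that $p$ disappears. The proof of Lemma \ref{lem:local} is unchanged. Moreover \eqref{eq:rho} now holds for $q=\infty$ as well, since $\alpha_\infty^{(g)}$ and $\omega^{(g)}_{m+1}$ are both holomorphic at $z=\infty$. For $z$ near $q\in R$ we have
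\[
\rho(z)=\rho_q(z)\prod_{q'\in Z(x(q))\setminus\{q\}}E_{q'}(s_{q'})\qquad\text{at } u=z,\ s_{q'}=x(z).
\]
First regard $z$, $u$ and the $s_{q'}$ as independent variables, and take $\bz$ generic. By \eqref{eq:rho}, Lemma \ref{lem:local} and the Laurent series argument of Proposition \ref{prop:global}, the form $\langle\rho_q(z)\prod_{q'} E_{q'}(s_{q'})\,\Xi\rangle\,\theta(z)$ is holomorphic at $z=u=q$, $s_{q'}=x(q)$. Hence $\langle\rho(z)\Xi\rangle\,\theta(z)$ is holomorphic at $q$.

The identities \eqref{eq:split} and \eqref{eq:dictionary} hold equally for $\rho$ and $\alpha^{(g)}$. By induction on $m$ they show that $\omega^{(g)}_{m+1}-\alpha^{(g)}$ has no pole at $q$. Thus $\alpha^{(g)}-\alpha^{(g)}_q$ is holomorphic at $q$, and our correlators solve the global recursion. Its solution is unique.
\end{proof}

\section{GKZ equations for the $J$-function and the oscillatory integral}\label{app:JI}

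We recall two computations from \cite{Giv} and \cite[Appendix B]{FIMS}. They identify \eqref{eq:GKZ} with the operator of mirror symmetry and are not used above.

Let $h$ be the equivariant hyperplane class, so that $P(h)=0$. Givental's formula is
\[
J=\sum_{d\ge0}c_d\,x^{d+h/\hbar},\qquad c_d=\frac{\prod_{j=0}^dQ(h+j\hbar)}{\prod_{j=1}^dP(h+j\hbar)} .
\]
With $c_{-1}=0$, the coefficient of $x^{d+h/\hbar}$ in $\widehat AJ$ is $P(h+d\hbar)c_d-Q(h+d\hbar)c_{d-1}=0$.

On the mirror side, put $u_0=x\,v_1\cdots v_n/(u_1\cdots u_{N-1})$. The Landau-Ginzburg potential is
\[
W_X=\sum_{i=0}^{N-1}(u_i+w_i\log u_i)-\sum_{a=1}^n(v_a+\lambda_a\log v_a).
\]
For a monomial $f$ in the $u_i$ and $v_a$, let $[f]=\int f\,e^{W_X/\hbar}\prod_{i\ge1}(du_i/u_i)\prod_adv_a$. As in \cite{FIMS}, the cycle is one on which integration by parts leaves no boundary terms. The oscillatory integral is $[1]$. Differentiation under the integral sign and integration by parts give, for all $i$ and $a$,
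\[
\widehat y\,[f]=\big[(u_i+w_i+\hbar\deg_{u_i}f)f\big]=\big[(v_a+\lambda_a-\hbar-\hbar\deg_{v_a}f)f\big].
\]
Therefore $P(\widehat y)[1]=[u_0\cdots u_{N-1}]=x\,[v_1\cdots v_n]=x\,Q(\widehat y+\hbar)[1]$.

\end{document}
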